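\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\BS}{\overline{\Gamma\backslash G}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
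\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Varying homogeneous measures on the boundary]{Limits of translates of varying homogeneous measures on the Borel--Serre compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arithmetic lattice in a semisimple group $G$. We study limits of translates $\mu_{H_n}g_n$ of homogeneous measures in the Borel--Serre compactification. They are known to be homogeneous when the $\bH_n$ are generated by real unipotents (Daw--Gorodnik--Ullmo) and when $\bH_n$ is constant (Zhang). We attach a finite complexity to every connected rational subgroup and prove that the homogeneous measures of bounded complexity form a compact set. This contains both theorems. Without the bound, homogeneity fails for every non-compact quotient. We also describe the limits of arbitrary translates of an arbitrary analytic submanifold, with no rationality or stability assumption: each limit lives on a single stratum and is an average of translates of one homogeneous measure. The proofs use (1) Harder--Narasimhan reduction for families of points; (2) an induction that alternates Ratner's theorem with linearization along a moving subspace.
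\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG\subset\SL_N$ be a connected semisimple $\Q$-group, $K$ a maximal compact subgroup of $G:=\bG(\R)^\circ$, and $\Gamma$ a subgroup of finite index in $G\cap\SL_N(\Z)$. Call a connected $\Q$-subgroup $\bH$ \textbf{periodic} if it has no non-trivial $\Q$-characters. The orbit $\Gamma\bs\Gamma H$ of $H:=\bH(\R)^\circ$ then carries an invariant probability measure $\mu_H$. Given periodic subgroups $\bH_n$ and elements $g_n\in G$, the question is:
\[
\text{Where do the measures }\mu_{H_n}g_n\text{ go, and is the limit homogeneous?}
\]
Say that $\bH$ is of \textbf{type $\cH$} if no proper $\Q$-subgroup of $\bH$ contains all unipotent elements of $H$. When no mass escapes, the limit is homogeneous if the $\bH_n$ are of type $\cH$, by Mozes--Shah \cite{MS}, or if $\bH_n$ is constant, by Eskin--Mozes--Shah \cite{EMS96}.

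To follow escaping mass we use the Borel--Serre compactification
\[
\BS=\bigsqcup_{[\bP]}\Gamma_P\bs e(\bP),
\]
indexed by the $\Gamma$-conjugacy classes of $\Q$-parabolic subgroups, with $e(\bG)=G$ (see Section \ref{secPrelim}). Its quotient by $K$ is the usual Borel--Serre compactification of $\Gamma\bs G/K$. For a periodic $\bF\subset\bP$ and $y\in e(\bP)$, let $\mu_Fy$ be the image of $\mu_F$ under $f\mapsto\Gamma_Pfy$. These measures, and their images modulo $K$, are called \textbf{homogeneous}. The known results are as follows.

\begin{thm}\label{thmKnown}
All limits of $\mu_{H_n}g_n$ in $\BS/K$ are homogeneous in two cases:
\begin{enumerate}
\item the $\bH_n$ are of type $\cH$ (Daw--Gorodnik--Ullmo, with Li \cite{DGU}; see \cite[Theorem 1.1]{Zha} for this form);
\item $\bH_n$ does not depend on $n$ (Zhang \cite[Theorem 1.2]{Zha}).
\end{enumerate}
\end{thm}

We allow the groups to vary and to have toral and compact factors at the same time. For a connected $\Q$-subgroup $\bH$ and an integer $R\geq1$, let $S_R(\bH)$ be the set of $h\in H\cap\bH(\Q)$ such that
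\begin{itemize}
\item[(a)] the entries of $h$ have a common denominator at most $R$;
\item[(b)] $|\det(h|W)|\leq R^{\dim W}$ for every composition factor $W$ of the $\bH$-module $\C^N$.
\end{itemize}
The \textbf{complexity} $c(\bH)$ is the least $R$ for which $S_R(\bH)$ generates a Zariski dense subgroup of $\bH$. It is always finite, and equals $1$ for groups of type $\cH$. Note that (b) does not bound the norm of $h$, so $c(\bH)$ does not bound the volume of the orbit.

\begin{thm}\label{thmMain}
Let $\bH_n$ be periodic subgroups with $c(\bH_n)\leq R$, and let $g_n\in G$. After passing to a subsequence, there are $\gamma_n\in\Gamma$, a $\Q$-parabolic subgroup $\bP$, a periodic subgroup $\bF\subset\bP$ with $c(\bF)\leq R$, and $y\in e(\bP)$ such that
\[
\gamma_n\bH_n\gamma_n^{-1}\subset\bF\quad\text{for all }n,\qquad \mu_{H_n}g_n\to\mu_Fy\quad\text{in }\BS.
\]
The set of all homogeneous measures $\mu_Fy$ on $\BS$ with $c(\bF)\leq R$ is compact.
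\end{thm}

This contains both parts of Theorem \ref{thmKnown}. It also covers, for example, any sequence in which $\bH_n$ is generated by a group of type $\cH$ and some $\Gamma$-conjugates of a fixed periodic group. A related condition, that of a fixed connected centre, occurs in the equidistribution of special subvarieties \cite{UY,Che}.

One would like to remove the bound on the complexity. This is impossible, and neither (a) nor (b) can be omitted from the definition.

\begin{thm}\label{thmCounter}
\begin{enumerate}
\item If $\Gamma\bs G$ is not compact, there are $\bG(\Q)$-conjugates $\bH_n$ of a fixed torus with compact real points, and $g_n\in G$, such that $\mu_{H_n}g_n$ converges in $\BS/K$ to a non-homogeneous measure.
\item Let $\Gamma=\SL_2(\Z)$ and let $\nu$ be any probability measure on the boundary circle $\R/\Z$ of $\BS/K$. Then $\frac12(\Leb+\nu)$ is a limit of measures $\mu_{H_n}g_n$, where $\bH_n$ is a torus in which $\Gamma\cap H_n$ is Zariski dense.
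\end{enumerate}
\end{thm}

The next theorem shows what survives when the arithmetic assumptions, and even the group structure, are removed. Its proof is the main step towards Theorem \ref{thmMain}. Write $g\mapsto(\tau_P(g),a_P(g))\in e(\bP)\times A_P$ for the horospherical coordinates.

\begin{thm}\label{thmAnalytic}
Let $\Omega\subset\R^d$ be open and connected. Let $\phi_n:\Omega\to G$ be maps whose entries lie in a fixed finite-dimensional space of real analytic functions. After passing to a subsequence, there are $\gamma_n\in\Gamma$, a $\Q$-parabolic subgroup $\bP$, a subgroup $\bL\subset\bP$ of type $\cH$, an open conull set $\Omega'\subset\Omega$ and an analytic map $\psi:\Omega'\to L\bs e(\bP)$ such that:
\begin{enumerate}
\item $a_P(\gamma_n\phi_n(x))\to\infty$ and $L\tau_P(\gamma_n\phi_n(x))\to\psi(x)$, locally uniformly on $\Omega'$;
\item for every absolutely continuous probability measure $\sigma$ on $\Omega$, the image of $\sigma$ under $x\mapsto\Gamma\phi_n(x)$ converges in $\BS$ to
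\begin{equation}\label{eqLimit}
\int\mu_L\psi(x)\,d\sigma(x).
\end{equation}
\end{enumerate}
\end{thm}

The theorem applies to $\phi_n(x)=g_n'\phi(x)g_n$ for any analytic $\phi$ and any $g_n',g_n\in G$. Thus it describes the limits in Margulis' question on translates of submanifolds \cite{Mar}, for analytic submanifolds of arithmetic quotients. The closest earlier result is that of Richard--Zamojski \cite{RZ}, for pieces of orbits of a reductive subgroup under a stability condition that excludes escape of mass. They work $S$-arithmetically and obtain a more explicit $\psi$. Polynomial and o-minimal trajectories, and submanifolds expanded by a diagonal flow, are treated in \cite{Sha94,BSX,Sha09,SY}.

We record two consequences. The first is a version of the non-divergence criterion \cite[Theorem 1.3]{Zha} for periodic orbits that is uniform in the subgroup. Here $v_{\bP}\in\wedge^{\dim\bP}\fg$ is the primitive integral vector representing $\Lie(\bP)$, and $G$ acts on representations from the right.

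\begin{coro}\label{coroNondiv}
Given $R$ and $\ep,\delta>0$, there is a compact set $\cK\subset\Gamma\bs G$ with the following property. If $\bH$ is periodic, $c(\bH)\leq R$, and $\norm{v_{\bP}g}\geq\ep$ for all maximal proper $\Q$-parabolic subgroups $\bP\supset\bH$, then $(\mu_Hg)(\cK)\geq1-\delta$.
\end{coro}

\begin{coro}\label{coroCriterion}
Let $(\phi_n)$ be as in Theorem \ref{thmAnalytic} and fix a closed cube $J\subset\Omega$. The images of every absolutely continuous $\sigma$ converge to $\mu_G$ if and only if
\[
\inf_{\gamma\in\Gamma}\sup_{x\in J}\norm{z\gamma\phi_n(x)}\to\infty
\]
for every rational vector $z$, in a $\Q$-representation of $\bG$, that is not fixed by $\bG$.
\end{coro}

We do not classify the limits of all sequences of unbounded complexity, a problem that includes the distribution of individual periodic torus orbits. Some of these sequences are covered by Remark \ref{rmkCompact}.

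\subsubsection*{Organization of the paper}
Section \ref{secPrelim} contains notations and standard facts. Section \ref{secOutline} states three intermediate theorems. The first two are proved in Sections \ref{secNondiv} and \ref{secInterior}. Section \ref{secGeneral} proves the third and deduces Theorems \ref{thmMain} and \ref{thmAnalytic} and the corollaries. Theorem \ref{thmCounter} is proved in Section \ref{secCounter}.

\section{Preliminaries}\label{secPrelim}

\subsection{Notations for linear algebraic groups}
\begin{itemize}
\item For a $\Q$-group $\bH$, we write $H=\bH(\R)^\circ$, $\mathfrak h=\Lie(H)$ and $\Gamma_H=\Gamma\cap H$. Parabolic subgroups are an exception: $P:=G\cap\bP(\R)$.
\item If $\bH$ is periodic, $\Gamma_H\bs H\to\Gamma\bs G$ is a closed embedding.
\item Representations are defined over $\Q$ and written on the right. The $\Gamma$-orbit of a rational vector lies in a lattice.
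\item On $V:=\wedge\fg$ put $vg:=\Ad(g^{-1})v$. We use the integral structure coming from $\fg\cap M_N(\Z)$ and a $K$-invariant Euclidean norm on $\fg$.
\item For connected $\bH$, let $v_{\bH}\in V$ be a primitive integral vector representing $\mathfrak h$. Then $v_{\bH}\gamma=\pm v_{\gamma^{-1}\bH\gamma}$ for $\gamma\in\Gamma$, and every periodic subgroup of $\bH$ fixes $v_{\bH}$.
\item $\bH^+$ is the smallest $\Q$-subgroup containing the unipotent elements of $H$. It is normal and of type $\cH$. It is generated by the unipotent radical and those $\Q$-simple factors of a Levi subgroup whose real points are non-compact.
\item A group of type $\cH$ has no non-trivial characters over $\C$. By Chevalley's theorem it is the stabilizer of a rational vector.
\end{itemize}

\begin{lem}\label{lemComplexity}
The complexity is finite, invariant under $\Gamma$-conjugation, and equal to $1$ on groups of type $\cH$. If $\bF$ is generated by connected $\Q$-subgroups of complexity at most $R$, then $c(\bF)\leq R$.
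\end{lem}

\begin{proof}
The identity component of the Zariski closure of $\la S_R(\bH)\ra$ is a fixed group $\bH'$ for large $R$. It is normalized by the Zariski dense group $H\cap\bH(\Q)=\bigcup_RS_R(\bH)$. The image of the latter in $\bH/\bH'$ is an increasing union of finite subgroups of some $\GL_m(\Q)$, hence finite by Minkowski's bound. So $\bH'=\bH$.

Invariance is clear. For groups of type $\cH$ condition (b) is automatic, and $\Gamma_H$ is Zariski dense by Borel's density theorem. Finally, if $\bH\subset\bF$, a composition series for $\bF$ can be refined to one for $\bH$, so $S_R(\bH)\subset S_R(\bF)$.
\end{proof}

\subsection{Horospherical coordinates and the Borel--Serre compactification}
Our reference is \cite[Part III]{BJ}. A $\Q$-parabolic subgroup has the rational Langlands decomposition $P=U_PM_PA_P$, with $M_PA_P$ stable under the Cartan involution $\theta$ of $K$. The group $U_PM_P$ contains $\Gamma_P$, and contains $H$ for every periodic $\bH\subset\bP$. Put $e(\bP):=U_PM_PK$. For $g=umak$ define
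\[
u_P(g):=u,\qquad a_P(g):=a,\qquad\tau_P(g):=umk.
\]
Then $(\tau_P,a_P):G\to e(\bP)\times A_P$ is an analytic isomorphism. It is equivariant for $U_PM_P$, which acts on the left on $e(\bP)$ and trivially on $A_P$. If $\chi_P$ is the determinant of $A_P$ on $\Lie(U_P)$, then
\begin{equation}\label{eqvP}
\norm{v_{\bP}g}=\chi_P(a_P(g))^{-1}\norm{v_{\bP}}.
\end{equation}

We write $a_n\to\infty$ if $\alpha(a_n)\to\infty$ for all roots $\alpha$ of $A_P$ in $U_P$. This is no condition when $\bP=\bG$. The space $\BS$ is compact and metrizable, and its topology has the following property:
\begin{equation}\label{eqBS}
a_P(g_n)\to\infty\ \text{ and }\ \Gamma_P\tau_P(g_n)\to\Gamma_Py\quad\Longrightarrow\quad\Gamma g_n\to\Gamma_Py.
\end{equation}

\subsection{Reduction theory}
Let $\fa=\Lie(A_{P_0})$ for a minimal $\Q$-parabolic subgroup $\bP_0$. Identify $\fa$ with its dual by a Weyl-invariant inner product, and let $\Delta$ be the set of simple roots. For $I\subset\Delta$ put
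\[
\fa^I:=\operatorname{span}I,\qquad\fa_I:=I^\perp,\qquad\fa^I_+:=\{\lambda\in\fa^I:\la\alpha,\lambda\ra\geq0\text{ for }\alpha\in I\}.
\]
Write $\lambda=\lambda^I+\lambda_I$ for the orthogonal decomposition.

Every $\Q$-parabolic $\bP$ has a type $I$, and $\Lie(A_P)$ is canonically $\fa_I$. The letter $\bQ$ always denotes a minimal $\Q$-parabolic subgroup, and $\bQ_I\supset\bQ$ is the one of type $I$. Let $\chi_\alpha\in\fa$ be the character $\chi_P$ for the type $\Delta\setminus\{\alpha\}$. It is orthogonal to $\Delta\setminus\{\alpha\}$, and $\la\chi_\alpha,\alpha\ra>0$. Define $\sh(\bQ,g)\in\fa$ by
\begin{equation}\label{eqh}
\la\chi_\alpha,\sh(\bQ,g)\ra=-\log\norm{v_{\bQ_{\Delta\setminus\{\alpha\}}}g}\qquad(\alpha\in\Delta).
\end{equation}
There are finitely many $\Gamma$-conjugacy classes of $\Q$-parabolic subgroups. Reduction theory \cite[\S\S13, 15]{Bor}, applied to the Levi quotients, gives the following for $\bP$ of type $I$.
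\begin{itemize}
\item[(R1)] For $\bQ\subset\bP$, the difference $\sh(\bQ,g)_I-\log a_P(g)$ depends only on $\bP$.
\item[(R2)] For every $g$ there is $\bQ\subset\bP$ with $\la\alpha,\sh(\bQ,g)\ra\geq-t_0$ for all $\alpha\in I$. The constant $t_0$ is independent of $\bP$ and $g$.
\item[(R3)] For fixed $M$, the points $\Gamma_P\tau_P(g)$ such that $|\sh(\bQ,g)^I|\leq M$ for some $\bQ\subset\bP$ lie in a compact subset of $\Gamma_P\bs e(\bP)$.
\end{itemize}

\subsection{Unipotent flows}
The next statement combines Ratner's measure classification \cite{Rat} with \cite[Proposition 3.2]{Sha91}. Semisimplicity of $\bG$ is not needed.

\begin{thm}\label{thmRatner}
Let $W\subset G$ be generated by unipotent one-parameter subgroups. Let $\bF(g)$ be the smallest $\Q$-subgroup containing $gWg^{-1}$. Then $\bF(g)$ is of type $\cH$, and every $W$-invariant probability measure $\nu$ on $\Gamma\bs G$ satisfies $\nu=\int\mu_{F(g)}g\,d\nu(\Gamma g)$.
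\end{thm}

If $\bL$ is of type $\cH$, some unipotent one-parameter subgroup $u(t)$ of $L$ is ergodic for $\mu_L$ \cite[Lemma 2.3]{MS}. After conjugating $u$ by a generic element of $L$, the trajectory $\Gamma u(t)$, $t\geq0$, equidistributes for $\mu_L$. We then call $u$ \textbf{generic} in $\bL$. A rational vector $z$ fixed by $u$ is fixed by $\bL$, because $\Gamma\operatorname{Stab}_G(z)$ is closed and therefore contains $L$.

\subsection{Tame sequences}
We need a class of maps that allows denominators. Let $\Omega\subset\R^d$ be open, possibly disconnected. In a sequence of maps on $\Omega$, we only ask that each compact subset of $\Omega$ lie in the domain of all but finitely many terms. Cubes are closed, with sides parallel to the axes.

A sequence $(f_n)$ of smooth functions is \textbf{normal} if every subsequence has a further subsequence along which one of the following holds:
\begin{itemize}
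\item all $f_n$ are zero;
\item for some constants $c_n>0$, the functions $c_nf_n$ converge in $C^\infty_{\mathrm{loc}}(\Omega)$ to an analytic function that is non-zero almost everywhere.
\end{itemize}
For smooth maps $\phi_n:\Omega\to\SL_N(\R)$, let $\mathcal P_n^k$ be the space of real polynomials of degree at most $k$ in the entries of $\phi_n,\partial_1\phi_n,\dots,\partial_d\phi_n$. We call $(\phi_n)$ \textbf{tame} if, for each $k$, every sequence $f_n\in\mathcal P_n^k$ is normal.

The sequences in Theorem \ref{thmAnalytic} are tame, since the $\mathcal P_n^k$ lie in one finite-dimensional space of analytic functions. Tameness is preserved by left and right translations depending on $n$.

Normality passes to vector-valued functions with normal coordinates. A normal sequence that is bounded on one cube has a subsequence converging on all of $\Omega$, and the limit is either zero or non-zero almost everywhere. We use these facts freely. The next lemma plays the role of the $(C,\alpha)$-good property of \cite{KM}.

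\begin{lem}\label{lemRemez}
Let $(\phi_n)$ be tame, $J_0,J_1\subset\Omega$ cubes, $k\geq1$ and $\ep>0$. There is $M>1$ such that for all large $n$, all $f\in\mathcal P_n^k$ and all cubes $J\subset J_0$,
\[
\sup_{J_1}|f|\leq M\sup_{J_0}|f|,\qquad
\bigl|\{x\in J:|f(x)|<M^{-1}\sup_J|f|\}\bigr|\leq\ep|J|.
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $f_j\in\mathcal P^k_{n_j}$ for $M=j$, with $n_j\to\infty$. After normalizing we may assume $f_j\to f$, where $f$ is analytic and non-zero almost everywhere. This rules out failure of the first inequality.

For the second, write the cubes as $x_j+r_j[-1,1]^d$ with $x_j\to x$ and $r_j\to r$. Put $F_j(y)=f_j(x_j+r_jy)$. If $r>0$, then $F_j$ converges uniformly to a function with null zero set. If $r=0$, some derivative of $f$ at $x$, say of order $m$, is non-zero. The Taylor polynomial of $F_j$ of degree $m$ then has norm $\gg r_j^m$, while the remainder is $O(r_j^{m+1})$. So a subsequence of $F_j/\sup|F_j|$ converges uniformly to a non-zero polynomial. In both cases the measure of $\{|F_j|<\sup|F_j|/j\}$ tends to $0$, a contradiction.
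\end{proof}

A sequence of maps $\Phi_n$ from $\Omega$ to a locally compact space is \textbf{non-divergent} if, for every cube $J\subset\Omega$ and $\ep>0$, there is a compact set $\cK$ with $|\{x\in J:\Phi_n(x)\notin\cK\}|<\ep$ for all large $n$.

\section{Outline of the proof}\label{secOutline}

The first step finds the stratum.

\begin{thm}\label{thmStratum}
Let $\phi_n:\Omega\to G$ be tame. After passing to a subsequence, there are a $\Q$-parabolic subgroup $\bP$, elements $\gamma_n\in\Gamma$, and $a_n\to\infty$ in $A_P$ such that the maps
\[
x\mapsto\bigl(\Gamma_P\tau_P(\gamma_n\phi_n(x)),\ a_P(\gamma_n\phi_n(x))a_n^{-1}\bigr)
\]
are non-divergent in $(\Gamma_P\bs e(\bP))\times A_P$.
\end{thm}

The proof uses the canonical reduction of Grayson and Behrend \cite{Gra,Beh}. The idea of applying it to sup-norms, in order to obtain the non-divergence estimates of \cite{KM}, is due to de Saxc\'e \cite{Sax}.

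The second step treats the non-divergent case. It will be applied inside subgroups of $\bG$, so it is stated more generally.

\begin{thm}\label{thmInterior}
Let $\bG\subset\SL_N$ be any connected $\Q$-group, $G$ an open subgroup of $\bG(\R)$, and $\Gamma$ of finite index in $G\cap\SL_N(\Z)$. Let $\phi_n:\Omega\to G$ be tame, with $(\Gamma\phi_n)$ non-divergent. After passing to a subsequence, there are $\bL\subset\bG$ of type $\cH$ and $\gamma_n\in\Gamma$ such that:
\begin{enumerate}
\item $L\gamma_n\phi_n$ converges, locally uniformly on an open conull set, to an analytic map $\psi$ with values in $L\bs G$;
\item the image of $dx$ under $x\mapsto(x,\Gamma\phi_n(x))$ converges to $\int\delta_x\otimes\mu_L\psi(x)\,dx$;
\item $\gamma_n\phi_n(x_n)$ is bounded for some points $x_n$ in a compact subset of $\Omega$.
\end{enumerate}
\end{thm}

As in \cite{EMS96,Sha94,Sha09}, unipotent invariance comes from a large derivative. We take that derivative modulo the subgroup already found. We then apply the linearization method of Dani--Margulis \cite{DM} to a subspace that depends on $x$, and obtain a larger subgroup.

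The third step uses the bound on the complexity.

\begin{thm}\label{thmGenerate}
Let $\bH_n$ be periodic subgroups of bounded complexity of a connected $\Q$-group $\bF\subset\bG$. Suppose that no proper $\Q$-subgroup of $\bF$ contains infinitely many $\bH_n$. Then $\bF$ is periodic and $\mu_{H_n}\to\mu_F$.
\end{thm}

The use of rational points of bounded denominator goes back to \cite{EMS96,EMS97} and also appears in \cite{Zha}. There the points come from a fixed finite subset of a fixed group.

\section{Non-divergence}\label{secNondiv}

Let $(\phi_n)$ be tame. For a cube $J$, define $\sh(\bQ,J)$ by \eqref{eqh}, with the norm replaced by its supremum over $g\in\phi_n(J)$. We suppress $n$ from the notation. Note that $\sh(\bQ,J)_I$ depends on $\bQ$ only through $\bQ_I$.

Fix a cube $J_0\subset\Omega$ and $\ep>0$. By Lemma \ref{lemRemez}, there is $M$ such that for large $n$, all $\bQ$ and all cubes $J\subset J_0$,
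\begin{equation}\label{eqConc}
|\sh(\bQ,\phi_n(x))-\sh(\bQ,J)|\leq M\quad\text{for }x\in J\text{ outside a set of measure }\ep|J|.
\end{equation}
Taking $\ep=2^{-d-2}$, we find $B_0$ such that $|\sh(\bQ,J')-\sh(\bQ,J)|\leq B_0$ whenever $J'$ is a dyadic child of $J$.

For $\bP$ of type $I$ and $B\geq0$, call $(\bP,J)$ \textbf{$B$-semistable} if
\[
\la\lambda,\sh(\bQ,J)\ra\leq B|\lambda|\qquad\text{for all }\bQ\subset\bP,\ \lambda\in\fa^I_+.
\]
Semistable means $0$-semistable.

\begin{lem}\label{lemHN}
Given $(\bP,J)$, there are $\lambda\in\fa_+^I$ and a $\Q$-parabolic $\bP'\subset\bP$ of type $I'=\{\alpha\in I:\la\alpha,\lambda\ra=0\}$ such that $(\bP',J)$ is semistable and, for all $\bQ\subset\bP'$, the projection of $\sh(\bQ,J)$ to $\fa^I\cap\fa_{I'}$ is $\lambda$.
\end{lem}

\begin{proof}
We maximize $\la\lambda,\sh(\bQ,J)\ra-\frac12|\lambda|^2$ over $\bQ\subset\bP$ and $\lambda\in\fa_+^I$. To see that this is possible, consider the numbers $\la\chi_\alpha,\sh(\bQ,J)\ra$. They are constant for $\alpha\notin I$, and the maximum over $\lambda$ is a non-decreasing function of the others. By integrality, each takes only finitely many values above any bound. So a maximizing sequence has a subsequence along which all of them are non-increasing, and the supremum is attained.

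Let $(\bQ,\lambda)$ be a maximizer and put $\bP'=\bQ_{I'}$. Since $\lambda\in\fa_{I'}$, the pair $(\bQ',\lambda)$ is a maximizer for every minimal $\bQ'\subset\bP'$. If $\nu\in\fa^I\cap\fa_{I'}$ or $\nu\in\fa_+^{I'}$, then $\lambda+t\nu\in\fa_+^I$ for small $t>0$. Hence $\la\nu,\sh(\bQ',J)-\lambda\ra\leq0$. The two choices of $\nu$ give the two assertions.
\end{proof}

\begin{lem}\label{lemSemistable}
Given $B\geq0$ and $\ep>0$, there is $M$ such that the following holds for large $n$. If $J\subset J_0$ and $(\bP,J)$ is $B$-semistable, then for all $x\in J$ outside a set of measure $\ep|J|$ there is $\bQ_x\subset\bP$ with $|\sh(\bQ_x,\phi_n(x))^I|\leq M$.
\end{lem}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Consider the maximal dyadic subcubes $J'$ of $J$, possibly $J$ itself, for which $(\bP,J')$ is not semistable.

Suppose $x$ lies in none of them. Choose $\bQ\subset\bP$ by (R2) for $g=\phi_n(x)$, and put $h=\sh(\bQ,g)^I$. Shrinking dyadic cubes to $x$ shows that $\la\lambda,h\ra\leq0$ for all $\lambda\in\fa_+^I$. Let $\nu\in\fa^I$ satisfy $\la\alpha,\nu\ra=t_0$ for all $\alpha\in I$. Then $h+\nu\in\fa_+^I$, and taking $\lambda=h+\nu$ gives $|h|\leq|\nu|$.

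Now let $J'$ be one of the maximal cubes. Lemma \ref{lemHN} for $(\bP,J')$ gives $\lambda$ and $\bP'\subsetneq\bP$. Fix $\bQ\subset\bP'$. Either $J'=J$ or the parent of $J'$ is semistable, so
\[
|\lambda|^2=\la\lambda,\sh(\bQ,J')\ra\leq\max(B,B_0)|\lambda|.
\]
By induction, outside a subset of $J'$ of measure $\ep|J'|/2$ there is $\bQ_x\subset\bP'$ with $\sh(\bQ_x,\phi_n(x))^{I'}$ bounded. Moreover $\sh(\bQ_x,\phi_n(x))_{I'}=\sh(\bQ,\phi_n(x))_{I'}$. So by \eqref{eqConc}, outside another subset of that measure, the component of $\sh(\bQ_x,\phi_n(x))$ in $\fa^I\cap\fa_{I'}$ is $\lambda+O(1)$. These two components make up $\sh(\bQ_x,\phi_n(x))^I$. The cubes $J'$ have disjoint interiors, so summing over them finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmStratum}]
Apply Lemma \ref{lemHN} to $(\bG,J_0)$ to get $\lambda_n$ and $\bP_n'$. Pass to a subsequence on which the type $I'$ of $\bP'_n$ is constant and, for some $I\supset I'$, the numbers $\la\alpha,\lambda_n\ra$ are bounded for $\alpha\in I$ and tend to infinity for $\alpha\notin I$. Then $\lambda_n^I$ is bounded.

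Let $J\subset\Omega$ be any cube. Lemma \ref{lemRemez} gives $\sh(\bQ,J)=\sh(\bQ,J_0)+O(1)$, uniformly in $\bQ$ and large $n$. So $(\bP_n',J)$ is $B$-semistable for some $B$. Apply Lemma \ref{lemSemistable} and \eqref{eqConc} with $J$ in place of $J_0$. For $x\in J$ outside a set of measure $\ep$, we get $\bQ_x\subset\bP_n'$ with
\[
\sh(\bQ_x,\phi_n(x))=\lambda_n+O_{J,\ep}(1).
\]
Along a subsequence, the parabolic subgroup of type $I$ containing $\bP_n'$ is $\gamma_n^{-1}\bP\gamma_n$ with $\bP$ fixed. Put $a_n=\exp((\lambda_n)_I)$. Since $\sh(\gamma\bQ\gamma^{-1},\gamma g)=\sh(\bQ,g)$ for $\gamma\in\Gamma$, the theorem follows from (R1) and (R3).
\end{proof}

\section{The non-divergent case}\label{secInterior}

In this section we prove Theorem \ref{thmInterior}, and $\bG$, $G$, $\Gamma$ are as in that theorem. Pass to a subsequence along which the image of $dx$ under $x\mapsto(x,\Gamma\phi_n(x))$ converges. By non-divergence the limit is
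\[
\mu=\int\delta_x\otimes\mu_x\,dx,
\]
where the $\mu_x$ are probability measures.

\subsection{Adapted subgroups}
Let $\bL$ be a connected $\Q$-subgroup and $\Lambda$ the stabilizer of $v_{\bL}$ in $\Gamma$. Since $v_{\bL}\Gamma$ lies in a lattice, the injective map
\begin{equation}\label{eqProper}
\Lambda\bs G\to(\Gamma\bs G)\times V,\qquad\Lambda g\mapsto(\Gamma g,v_{\bL}g)
\end{equation}
is proper. Suppose that $v_{\bL}\gamma_n\phi_n\to\xi$ on $\Omega$ for some $\gamma_n\in\Gamma$. The distribution of $(x,\Gamma\phi_n(x),v_{\bL}\gamma_n\phi_n(x))$ then tends to $\int\delta_x\otimes\mu_x\otimes\delta_{\xi(x)}\,dx$. The image of \eqref{eqProper} is closed. Hence $\mu$-almost every $(x,\Gamma g)$ has a representative $g$ with
\begin{equation}\label{eqRep}
v_{\bL}g=\xi(x),
\end{equation}
and it is unique modulo $\Lambda$.

Call $\bL$ \textbf{adapted} if it is of type $\cH$ and, along some subsequence, there are such $\gamma_n$ for which
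\[
\mu_x=\int\mu_Lg\,d\mu_x(\Gamma g)\qquad\text{for almost every }x,
\]
with $g$ chosen as in \eqref{eqRep}. The trivial group is adapted. Choose an adapted $\bL$ of maximal dimension, pass to its subsequence, and replace $\phi_n$ by $\gamma_n\phi_n$.

For $f\in C_c(\Omega\times\Gamma\bs G)$, the function $(x,\Lambda g)\mapsto(\mu_Lg)(f(x,\cdot))$ is bounded and continuous. As \eqref{eqProper} is a closed embedding, we obtain
\begin{equation}\label{eqAverage}
\mu(f)=\lim_n\int(\mu_L\phi_n(x))(f(x,\cdot))\,dx.
\end{equation}

Put $\xi_n=v_{\bL}\phi_n$ and $\omega_{n,i}=\phi_n^{-1}\partial_i\phi_n\in\fg$. Let $\omega_{n,i}^\perp$ be the component of $\omega_{n,i}$ orthogonal to $\Ad(\phi_n^{-1})\fl$. Let $b(t)$ solve $b^{-1}b'=\omega^\perp_{n,i}(x+te_i)$ with $b(0)=1$. The curve $\ell(t)=\phi_n(x)b(t)\phi_n(x+te_i)^{-1}$ satisfies $\ell(0)=1$ and $\ell^{-1}\ell'\in\fl$. Therefore
\begin{equation}\label{eqLift}
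L\phi_n(x+te_i)=L\phi_n(x)b(t).
\end{equation}

The main point is that \emph{the sequences $\xi_n\wedge\omega_{n,i}$ are locally bounded}. Suppose not. By tameness there are an index $i$ and $c_n\to0$ such that, along a subsequence,
\[
\eta_n:=c_n\,\xi_n\wedge\omega_{n,i}\to\eta,
\]
and the open set $\Omega_1:=\{\xi\neq0,\ \eta\neq0\}$ is conull. In the next two subsections we construct a larger adapted group, which is a contradiction.

\subsection{A new unipotent direction}
The vector $c_n\omega_{n,i}^\perp$ is a continuous function of $(\xi_n,\eta_n)$ where $\xi_n\neq0$. So it converges locally uniformly on $\Omega_1$ to a map $w$, and $\eta=\xi\wedge w$. Let $\fl_x$ and $\fw_x=\fl_x\oplus\R w(x)$ be the subspaces represented by $\xi(x)$ and $\eta(x)$. By \eqref{eqLift},
\begin{equation}\label{eqShift}
L\phi_n(x+c_nte_i)=L\phi_n(x)b_n(x,t),\qquad b_n(x,t)\to\exp(tw(x)),
\end{equation}
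locally uniformly. Let $\bF(x,g)$ be the smallest $\Q$-subgroup whose Lie algebra contains $\Ad(g)\fw_x$.

\begin{lem}\label{lemDirection}
For $\mu$-almost every $(x,\Gamma g)$ the group $\bF(x,g)$ is of type $\cH$. For almost every $x$ we have $\mu_x=\int\mu_{F(x,g)}g\,d\mu_x(\Gamma g)$.
\end{lem}

\begin{proof}
Take $f\in C_c(\Omega_1\times\Gamma\bs G)$. Since $c_n\to0$, replacing $\phi_n(x)$ by $\phi_n(x+c_nte_i)$ does not change the limit in \eqref{eqAverage}. By \eqref{eqShift}, $\mu$ is therefore invariant under $(x,y)\mapsto(x,y\exp(tw(x)))$. Thus for almost every $x$, the Lie algebra of the stabilizer of $\mu_x$ contains $w(x)$. It contains $\fl_x$ because $\bL$ is adapted.

We claim that the semisimple part of $w(x)$ lies in $\fl_x$ for almost every $x$. Choose a representation $E$ and a vector $z\in E$ with stabilizer $\bL$. Let $z_1,\dots,z_m$ be a basis of the fixed space $E^L$. Along a subsequence, suitable multiples of $(z_1\wedge\dots\wedge z_j)\phi_n$ converge to a map $\zeta_j$ that is non-zero almost everywhere. By \eqref{eqShift},
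\[
\zeta_j(x)\exp(tw(x))=\zeta_j(x).
\]
The vectors $\zeta_j(x)$ represent a full flag in an $m$-dimensional space $E_x$. So $w(x)$ preserves $E_x$ and is nilpotent on it. The space $E_x=\lim E^L\phi_n(x)$ is annihilated by $\fl_x$. For $g$ as in \eqref{eqRep}, comparing dimensions gives $E_x=E^Lg$. Hence the semisimple part of $w(x)$ annihilates $zg$, so it lies in $\Ad(g^{-1})\fl=\fl_x$.

Consequently $\fw_x=\fl_x\oplus\R w'(x)$, where $w'(x)$ is the nilpotent part of $w(x)$. Let $W_x$ be generated by $\exp(\R w'(x))$ and the unipotent one-parameter subgroups tangent to $\fl_x$. It preserves $\mu_x$. For $g$ as in \eqref{eqRep}, any $\Q$-group containing $gW_xg^{-1}$ contains $\bL$, since $\bL$ is of type $\cH$. So the smallest such group is $\bF(x,g)$. Now apply Theorem \ref{thmRatner}.
\end{proof}

\subsection{Linearization}
For a connected $\Q$-subgroup $\bF$ put
\[
Y_{\bF}:=\{(x,\Gamma g):x\in\Omega_1,\ \Ad(g)\fw_x\subset\mathfrak f\}.
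\]
There are countably many $\bF$, and $Y_{\bG}$ has full measure. Choose $\bF$ of minimal dimension with $\mu(Y_{\bF})>0$. Then $\dim\bF>\dim\bL$.

Let $\beta$ be the bilinear map on $\wedge^{\dim\bL+1}\fg\times\wedge^{\dim\bF}\fg$ that contracts its first argument with each member of a basis of $\wedge^{\dim\bL}\fg^*$ and wedges the results with its second argument. On non-zero decomposable vectors, it vanishes exactly when the first subspace is contained in the second.

\begin{lem}\label{lemLinearize}
Along a subsequence there are $\gamma_n\in\Gamma$ such that $v_{\bF}\gamma_n\phi_n$ converges on $\Omega$ to a map $\xi'$ with $\beta(\eta,\xi')=0$.
\end{lem}

\begin{proof}
Choose a cube $J$ with $3J\subset\Omega_1$, a number $B>0$, and a compact set $\cK\subset\operatorname{int}(J)\times\Gamma\bs G$ with $\mu(\cK)>0$ such that:
\begin{itemize}
\item each point of $\cK$ is $(x,\Gamma g)$ with $\norm{v_{\bF}g}\leq B$ and $\beta(\eta(x),v_{\bF}g)=0$;
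\item $\cK$ meets no $Y_{\bF'}$ with $\dim\bF'<\dim\bF$.
\end{itemize}
Let $N_d$ be the multiplicity in Besicovitch's covering theorem for cubes. Choose $\ep>0$ with $N_d\ep|3J|<\mu(\cK)$. For $\delta>0$ put
\[
\Theta_n(x,v):=B^{-2}\norm v^2+\delta^{-2}\norm{\beta(\eta_n(x),v)}^2,\qquad
f_{n,\gamma}(x):=\Theta_n(x,v_{\bF}\gamma\phi_n(x)).
\]
The functions $f_{n,\gamma}$ lie in $\mathcal P_n^k$ for a fixed $k$. Let $M$ be given by Lemma \ref{lemRemez} for $3J$, $k$ and $\ep$. It does not depend on $\delta$.

We claim that for each small $\delta$ there is an open neighbourhood $O\subset J\times\Gamma\bs G$ of $\cK$ with the following property. For large $n$ and $(x,\Gamma g)\in O$, the set $v_{\bF}\Gamma g$ contains a vector with $\Theta_n(x,\cdot)<2$, and up to sign no other vector with $\Theta_n(x,\cdot)\leq2M$.

Existence follows from continuity and $\eta_n\to\eta$. If uniqueness failed, there would be $\delta_j\to0$, $n_j\to\infty$ and $(x_j,g_j)\to(x,g)$ with $(x,\Gamma g)\in\cK$, together with $v_j\neq\pm v'_j$ in $v_{\bF}\Gamma$ such that $\Theta_{n_j}(x_j,\cdot)\leq2M$ at $v_jg_j$ and at $v_j'g_j$. The vectors $v_j,v_j'$ are bounded, so we may assume they are constant, equal to $v,v'$. Then $\beta(\eta(x),vg)=\beta(\eta(x),v'g)=0$. So $\Ad(g)\fw_x$ lies in the Lie algebras of two distinct $\Gamma$-conjugates of $\bF$. Their intersection has smaller dimension, contrary to the choice of $\cK$. This proves the claim.

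Put $Z_n=\{x:(x,\Gamma\phi_n(x))\in O\}$, so that $\liminf|Z_n|\geq\mu(\cK)$. Suppose that for some large $n$ we have $\sup_Jf_{n,\gamma}>2M$ for every $\gamma$. For $x\in Z_n$ choose $\gamma$ with $f_{n,\gamma}(x)<2$. By continuity, there is a cube $J_x\subset3J$ centred at $x$ with $\sup_{J_x}f_{n,\gamma}=2M$. By uniqueness, $f_{n,\gamma}<2$ on $Z_n\cap J_x$. So $|Z_n\cap J_x|\leq\ep|J_x|$ by Lemma \ref{lemRemez}. Besicovitch's theorem gives $|Z_n|\leq N_d\ep|3J|$, which is impossible for large $n$.

Thus for large $n$ there is $\gamma_n$ with $f_{n,\gamma_n}\leq2M$ on $J$. Now let $\delta$ tend to $0$ slowly with $n$. On $J$, the maps $v_{\bF}\gamma_n\phi_n$ are bounded and $\beta(\eta_n,v_{\bF}\gamma_n\phi_n)\to0$. The lemma follows by tameness.
\end{proof}

By \eqref{eqRep} for $\bF$, almost every $(x,\Gamma g)$ has a representative with $v_{\bF}g=\xi'(x)$. Since $\beta(\eta,\xi')=0$, this representative satisfies $\bF(x,g)\subset\bF$. Also $(x,\Gamma g)\in Y_{\bF(x,g)}$, so the minimality of $\bF$ forces $\bF(x,g)=\bF$ almost everywhere. By Lemma \ref{lemDirection}, $\bF$ is adapted. This contradicts the maximality of $\bL$.

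\subsection{Proof of Theorem \ref{thmInterior}}
We now know that all $\xi_n\wedge\omega_{n,i}$ are locally bounded. Fix a cube $J\subset\{\xi\neq0\}$. The $\omega_{n,i}^\perp$ are bounded on $J$.

By non-divergence and the properness of \eqref{eqProper}, there are $x_n\in J$ and $\gamma_n\in\Lambda$ with $\gamma_n\phi_n(x_n)$ bounded. This gives (3). Replace $\phi_n$ by $\gamma_n\phi_n$, which changes none of $\xi_n$, $\omega_{n,i}$ and $\mu_L\phi_n$. By \eqref{eqLift}, the sets $L\phi_n(J)$ stay in a compact subset of $L\bs G$.

Let $z$ be a rational vector with stabilizer $\bL$. By tameness, a subsequence of $z\phi_n$ converges on $\Omega$ to an analytic map $\zeta$, and $\zeta(J)\subset zG$. The complement of the orbit $z\bG$ in its Zariski closure is closed. Choose a real polynomial $q$ vanishing on this complement but not on all of $\zeta(J)$. By tameness, the open set $\Omega'=\{q\circ\zeta\neq0\}$ is conull.

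The orbit $zG$ is open and closed in the real points of $z\bG$, so $\zeta(\Omega')\subset zG$. The map $L\bs G\to zG$ is a finite covering. A diagonal argument over countably many balls gives a subsequence of $L\phi_n$ converging on $\Omega'$ to an analytic lift $\psi$ of $\zeta$. This proves (1), and (2) follows from \eqref{eqAverage}. \qed

\section{The general case}\label{secGeneral}

We return to a semisimple $\bG$.

\subsection{Proof of Theorem \ref{thmAnalytic}}
Apply Theorem \ref{thmStratum} and replace $\phi_n$ by $\gamma_n\phi_n$. For each maximal $\Q$-parabolic $\bP'\supset\bP$, the normal sequence $\chi_{P'}(a_n)^2\norm{v_{\bP'}\phi_n}^2$ is non-divergent in $\R_{>0}$. Along a subsequence it therefore converges to a function that is non-zero almost everywhere. By \eqref{eqvP}, $a_P(\phi_n)a_n^{-1}$ converges on an open conull set. So $a_P(\phi_n)\to\infty$ there.

The maps $\tau_P\circ\phi_n$ are not rational in $\phi_n$, so we replace them by rational ones. Put $U^-=\theta(U_P)$. Let $\kappa(g)$ be the coefficient of $v_{\bP}$ in the $A_P$-weight decomposition of $v_{\bP}g$. The set $\{\kappa\neq0\}$ is the open cell $U_P\cdot M_PA_P\cdot U^-$. The three components of $g$ in this cell are polynomials in the entries of $g$ and in $\kappa(g)^{-1}$. For every $g\in G$, the element $g\theta(g)^{-1}$ lies in the cell, and its $U_P$-component is $u_P(g)$.

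Along a subsequence, suitable multiples of $v_{\bP}\phi_n$ converge to a non-zero map $\zeta$. Since $G=PK$, there is $k\in K$ such that $\zeta k^{-1}$ has a non-zero $v_{\bP}$-coefficient at one point, hence on an open conull set. On this set write
\[
\phi_nk^{-1}\in U_P\,l_nu_n^-,\qquad l_n\in M_PA_P,\quad u_n^-\in U^-.
\]
Then $u_n^-$ converges locally uniformly to an analytic map. The same holds for $r_n:=u_P(u_n^-k)^{-1}u_n^-k\in M_PA_PK$, and we have $\phi_n=u_P(\phi_n)l_nr_n$. Put
\[
q_n:=u_P(\phi_n)\,l_na_n^{-1}\in P.
\]
Then
\begin{equation}\label{eqq}
\tau_P(q_nr_n)=\tau_P(\phi_n),\qquad a_P(q_nr_n)=a_P(\phi_n)a_n^{-1}.
\end{equation}
So $(\Gamma_Pq_n)$ is non-divergent in $\Gamma_P\bs P$.

The entries of $q_n$ are polynomials of bounded degree in those of $\phi_n$, divided by a fixed power of $\kappa(\phi_nk^{-1})\kappa(\phi_n\theta(\phi_n)^{-1})$. A normalized subsequence of these denominators converges to a function that is non-zero almost everywhere. After removing its zero set, $(q_n)$ is tame.

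Theorem \ref{thmInterior} for $P$ gives $\bL\subset\bP$ and $\gamma_n\in\Gamma_P$ with $L\gamma_nq_n\to\psi_0$. Put $\psi=\tau_P(\psi_0r)$, where $r=\lim r_n$. Now \eqref{eqq} gives (1). Together with Theorem \ref{thmInterior}(2), it also shows that the image of $\sigma$ under $\Gamma_P\tau_P(\phi_n)$ converges to \eqref{eqLimit}. By \eqref{eqBS} this gives (2). \qed

\begin{proof}[Proof of Corollary \ref{coroCriterion}]
Assume the condition, and apply Theorem \ref{thmAnalytic} to any subsequence. By Lemma \ref{lemRemez} the choice of $J$ does not matter. Taking $z=v_{\bP}$ shows that $\bP=\bG$. Taking $z$ with stabilizer $\bL$ then shows that $\bL=\bG$.

Conversely, suppose that $z\gamma_n\phi_n$ is bounded on $J$ along a subsequence, with $z$ not fixed by $\bG$. We may assume $z\gamma_n\phi_n\to\zeta$. As in \eqref{eqRep}, every limit of the distributions of $(x,\Gamma\phi_n(x))$ is carried by $\{(x,\Gamma g):zg=\zeta(x)\}$. This set is null for $dx\otimes\mu_G$, so equidistribution fails for some $\sigma$.
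\end{proof}

\subsection{Subgroups of bounded complexity}
Let $\bH_n$ be periodic with $c(\bH_n)\leq R$, and put $S_n=S_R(\bH_n)$. Note that $1\in S_n$. Write $S_n^k$ for the set of products of $k$ elements of $S_n$.

\begin{lem}\label{lemModel}
After passing to a subsequence, there are a closed connected subgroup $C\subset\SL_N(\R)$, a compact set $C_0\subset C$, and conjugations $\rho_n$ by elements of $\GL_N(\R)$ such that
\[
H_n=H_n^+\rho_n(C),\qquad h^{-1}S_nh\subset H_n^+\rho_n(C_0)\quad\text{for all }h\in H_n.
\]
\end{lem}

\begin{proof}
In a Levi $\Q$-subgroup of $\bH_n$, let $\bC_n$ be the product of the connected centre and the $\Q$-simple factors with compact real points. Then $H_n=H_n^+C_n$. Decompose $\C^N=\bigoplus_{i=1}^mW_i$ into irreducible modules for the Levi subgroup. These are the composition factors for $\bH_n$. Let $\chi_i$ be their determinants, which are trivial on $\bH_n^+$.

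There are finitely many complex semisimple Lie algebras, and finitely many of their representations, of bounded dimension. So we may assume that $m$, the $\dim W_i$, and the derived algebra of $\bC_n$ with its action on each $W_i$ are independent of $n$ up to isomorphism.

For $s\in S_n$, the number $(R!)^N\chi_i(s)$ is an algebraic integer. Its conjugates are among the $(R!)^N\chi_j(s)$, which are bounded by (b). So the tuples $(\chi_i(s))_i$ lie in a fixed finite set. They generate a Zariski dense subgroup of the torus $(\chi_i)_i(\bH_n)\subset\mathbb G_m^m$. We may therefore assume that this torus is independent of $n$.

The centre acts by scalars on each $W_i$, so this torus determines its Lie algebra. Hence the algebras $\Lie(\bC_n)$ are conjugate under $\GL_N(\C)$. The real points of a complex orbit in a Grassmannian form finitely many real orbits. So along a subsequence $C_n=\rho_n(C)$.

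The group $C_n$ is the product of a compact group and a split real torus central in the Levi subgroup. So all eigenvalues of an element $c\in C_n$ on $W_i$ have modulus $|\chi_i(c)|^{1/\dim W_i}$. We may thus take for $C_0$ the set of elements of $C$ of spectral radius at most $R$. It is compact because the determinant is $1$.
\end{proof}

Identify $\Lie(C)$ with $\R^d$. Given $g_n\in G$ and $h\in H_n$, put
\[
\nu_{n,h}:=\int_{[0,1]^d}\mu_{H_n^+}\,h\rho_n(\exp x)g_n\,dx.
\]
Since $H_n^+$ is normal and $\mu_{H_n}$ is $H_n$-invariant,
\begin{equation}\label{eqPieces}
\mu_{H_n}g_n=\int\nu_{n,h}\,d\mu_{H_n}(\Gamma h).
\end{equation}
Choose $u_n$ generic in $\bH_n^+$. For $h_n\in H_n$ and $T_n>0$ define
\begin{equation}\label{eqFamily}
\phi_n(t,x):=u_n(T_nt)\,h_n\rho_n(\exp x)g_n,\qquad(t,x)\in\R^{1+d}.
\end{equation}
The entries lie in a fixed finite-dimensional space of analytic functions, so $(\phi_n)$ is tame.

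\begin{lem}\label{lemStar}
Given $(h_n)$ and $(g_n)$, one can choose $(T_n)$ with the following properties.
\begin{enumerate}
\item The distance between $\nu_{n,h_n}$ and the image of Lebesgue measure on $[0,1]^{1+d}$ under $\Gamma\phi_n$ tends to $0$ in the space of probability measures on $\BS$.
\item Let $z$ be a rational vector and $\gamma_n\in\Gamma$. Suppose that $z\gamma_n\phi_n$ is bounded on some cube along a subsequence. Then for large $n$ in this subsequence, $\bH_n^+$ fixes $z\gamma_n$, and for each cube $J$ and each $k$,
\[
\sup_J\norm{z\gamma_ns\phi_n}\ll_{J,k}\sup_J\norm{z\gamma_n\phi_n}\qquad(s\in S_n^k).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) holds as soon as each $T_n$ is large enough.

Enumerate the rational vectors in the countably many $\Q$-representations of $\bG$. For $z$ among the first $n$ of them, only finitely many $v\in z\Gamma$ satisfy $\norm{vh_ng_n}\leq n$. If such a $v$ is not fixed by $u_n$, then $vu_n(t)h_ng_n$ is a non-constant polynomial in $t$. Choose $T_n$ so large that all these polynomials have norm greater than $n$ at $T_n$.

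In the situation of (2), Lemma \ref{lemRemez} shows that $z\gamma_n\phi_n$ is bounded at $(0,0)$ and $(1,0)$. So for large $n$ the vector $z\gamma_n$ is fixed by $u_n$, hence by $\bH_n^+$.

Put $\Phi_n(c)=z\gamma_nh_n\rho_n(c)g_n$, a polynomial map of bounded degree on $C$. Then $z\gamma_n\phi_n(t,x)=\Phi_n(\exp x)$. By Lemma \ref{lemModel}, $z\gamma_ns\phi_n(t,x)=\Phi_n(c\exp x)$ for some $c\in C_0^k$. On this finite-dimensional space of polynomial maps, the supremum over the exponential of a cube is a norm. So it dominates, up to a constant, the supremum over any compact set.
\end{proof}

\begin{lem}\label{lemParabolic}
Let $\bP$ and $\gamma_n$ be given by Theorem \ref{thmStratum} for the sequence \eqref{eqFamily}, with $(T_n)$ as in Lemma \ref{lemStar}. Then $\gamma_n\bH_n\gamma_n^{-1}\subset\bP$ for large $n$. After multiplying $\gamma_n$ on the left by elements of $\Gamma_P$, there are $h_n'\in H_n$ such that
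\begin{equation}\label{eqCoordinates}
\gamma_nh_n'g_n=p_na_nk_n,
\end{equation}
with $p_n$ bounded in $U_PM_P$, $a_n\to\infty$ in $A_P$, and $k_n\in K$.
\end{lem}

\begin{proof}
Fix a cube $J$. By Theorem \ref{thmStratum} and Lemma \ref{lemRemez}, we can choose for each $n$ a point of $J$ at which two things hold: the maps of Theorem \ref{thmStratum} take values in a fixed compact set, and $\norm{v_{\bP}\gamma_n\phi_n}$ is comparable to its supremum on $J$. Evaluating at these points gives \eqref{eqCoordinates}, together with
\[
\sup_J\norm{v_{\bP}\gamma_n\phi_n}\ll\chi_P(a_n)^{-1}\ll1.
\]
For $s\in S_n$ put $v=v_{\bP}\gamma_ns\gamma_n^{-1}$. By Lemma \ref{lemStar}, $\norm{vp_na_n}\ll\chi_P(a_n)^{-1}$.

In $\wedge^{\dim\bP}\fg$, the $A_P$-weight space of $\chi_P$ is $\R v_{\bP}$. Every other weight $\chi$ satisfies $\chi(a_n)/\chi_P(a_n)\to0$. Hence $vp_n$ tends to $0$ modulo $\R v_{\bP}$, uniformly in $s$. So does $v$, because $p_n$ is bounded and preserves this line.

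By (a), the vectors $v$ have bounded denominators. So $v\in\R v_{\bP}$ for large $n$. This means that $\gamma_ns\gamma_n^{-1}$ normalizes $\bP$, hence belongs to $\bP$. Finally, $S_n$ generates a Zariski dense subgroup of $\bH_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmGenerate}}
A $\Q$-character of $\bF$ is trivial on all $\bH_n$, so $\bF$ is periodic. The hypotheses pass to subsequences, so it suffices to prove convergence along one subsequence. We use the previous subsection with $g_n=1$.

Call a connected normal $\Q$-subgroup $\bD\subset\bF$ \textbf{admissible} along a subsequence if it contains every $\bH_n^+$ and the images of all $S_n$ in $\bF/\bD$ lie in one finite set. The group $\bF$ is admissible. If $\bD$ and $\bD'$ are admissible along the same subsequence, so is $(\bD\cap\bD')^\circ$.

Choose an admissible $\bD$ of minimal dimension and pass to its subsequence. Then $\bD$ is contained in every group that is admissible along a further subsequence. We may assume that the image of $S_n$ in $\bF/\bD$ is constant. The image of $\bH_n$ is then constant, and by the hypothesis on $\bF$ it is all of $\bF/\bD$. Thus $F=DH_n$.

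\begin{lem}\label{lemInvariant}
For any choice of $h_n\in H_n$, every limit of $\nu_{n,h_n}$ is a $D$-invariant probability measure on $\Gamma_F\bs F$.
\end{lem}

\begin{proof}
Form $\phi_n$ as in \eqref{eqFamily} and Lemma \ref{lemStar}. It takes values in $H_n$. We pass to subsequences freely.

In Lemma \ref{lemParabolic}, the group $H_n$ fixes the non-zero integral vector $v_{\bP}\gamma_n$. By \eqref{eqCoordinates}, this vector has norm $\chi_P(a_n)^{-1}\norm{v_{\bP}}$. So $\bP=\bG$, and $(\Gamma\phi_n)$ is non-divergent.

Apply Theorem \ref{thmInterior} in $F$. We get $\bL\subset\bF$, new elements $\gamma_n\in\Gamma_F$, and a bounded sequence $(x_n)$ in $\R^{1+d}$ with $\gamma_n\phi_n(x_n)$ bounded. The limit of $\nu_{n,h_n}$ is an average of measures $\mu_Lf$ with $f\in F$. As $\bD$ is normal, it suffices to prove that $\bD\subset\bL$.

Let $z$ be a rational vector with stabilizer $\bL$, in a representation of $\bG$ of dimension $k$. Put $\bH_n'=\gamma_n\bH_n\gamma_n^{-1}$ and $S_n'=\gamma_nS_n\gamma_n^{-1}$. The maps $z\gamma_n\phi_n$ converge on an open set. By Lemma \ref{lemStar}, $(\bH_n')^+$ fixes $z$. Evaluating the estimate of that lemma at $x_n$ shows that the sets $z(S_n')^{k+1}$ are uniformly bounded. They have bounded denominators, so they lie in one finite set.

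The spans of the sets $z(S_n')^j$ increase with $j$ and stabilize by $j=k$. So the span $E$ of $z(S_n')^k$ is the span of the $\bH_n'$-orbit of $z$. By the finiteness just proved, we may assume that $E$ and the image of $S_n'$ in $\GL(E)$ do not depend on $n$. That image is finite. The image $\overline{\bH}$ of $\bH_n'$ in $\GL(E)$ is then independent of $n$ too. The normal subgroup $(\bH_n')^+$ acts trivially on $E$.

Let $\bF'$ be the identity component of $\{f\in\bF:Ef=E,\ f|_E\in\overline{\bH}\}$. The group $\gamma_n^{-1}\bF'\gamma_n$ contains $\bH_n$, so $H_n$ fixes $v_{\bF'}\gamma_n$. Therefore the integral vectors
\[
v_{\bF'}\gamma_n=v_{\bF'}\gamma_n\phi_n(x_n)
\]
are bounded. Infinitely many of the groups $\gamma_n^{-1}\bF'\gamma_n$ thus coincide. By the hypothesis on $\bF$, we get $\bF'=\bF$.

Let $\bD'$ be the identity component of the kernel of $\bF\to\overline{\bH}$. It is normal, contains every $\bH_n^+$, and is contained in $\bL$. The images of the $S_n'$ in $\bF/\bD'$ lie in one finite set.

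The group $\bF/\bD'$ is isogenous to a quotient of $\bH_n/\bH_n^+$. So it is reductive, and its adjoint group has compact real points. The image of $\Gamma_F$ in that adjoint group is discrete, hence finite. It follows that the images of $S_n=\gamma_n^{-1}S_n'\gamma_n$ in $\bF/\bD'$ also lie in one finite set. So $\bD'$ is admissible, and $\bD\subset\bD'\subset\bL$.
\end{proof}

The lemma holds for every choice of $(h_n)$ and every subsequence. So the measures $\nu_{n,h}$ are asymptotically tight and asymptotically $D$-invariant, uniformly in $h$. By \eqref{eqPieces}, any limit $\mu$ of $\mu_{H_n}$ is a $D$-invariant probability measure on $\Gamma_F\bs F$.

The image of $\Gamma_F$ in $F/D$ is discrete. Since $F=DH_n$, each $\mu_{H_n}$ projects to the $F$-invariant probability measure on $\Gamma_FD\bs F$. Hence $\mu$ and $\mu_F$ have the same projection. The fibres are single $D$-orbits, and each carries at most one invariant probability measure. So $\mu=\mu_F$. \qed

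\subsection{Proof of Theorem \ref{thmMain} and Corollary \ref{coroNondiv}}
Apply Lemma \ref{lemParabolic} with $h_n=1$, and put $\bH_n'=\gamma_n\bH_n\gamma_n^{-1}\subset\bP$. By \eqref{eqCoordinates},
\[
\mu_{H_n}g_n=\mu_{H_n'}\,p_na_nk_n.
\]
We may assume $p_n\to p$ and $k_n\to k$. Let $\bF$ be a connected $\Q$-subgroup of $\bP$ of least dimension containing infinitely many $\bH_n'$, and pass to those $n$. These groups generate $\bF$, so $c(\bF)\leq R$ by Lemma \ref{lemComplexity}. By Theorem \ref{thmGenerate}, $\bF$ is periodic and $\mu_{H_n'}\to\mu_F$.

By \eqref{eqBS}, the maps $\Gamma_Ff\mapsto\Gamma fp_na_nk_n$ converge locally uniformly to $\Gamma_Ff\mapsto\Gamma_Pfpk$. Hence $\mu_{H_n}g_n\to\mu_Fy$ with $y=pk$.

Conversely, every $\mu_Fy$ with $y=pk\in e(\bP)$ is the limit of the measures $\mu_Fpa_nk$ on $\Gamma\bs G$, where $a_n\to\infty$. So the set of homogeneous measures of complexity at most $R$ is the closure of those carried by $\Gamma\bs G$. In particular it is compact.

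Suppose that Corollary \ref{coroNondiv} fails. Then there is a sequence satisfying its hypotheses for which every limit gives mass at least $\delta$ to the boundary. In the argument above we must have $\bP\neq\bG$. Take a maximal proper $\Q$-parabolic $\bP'\supset\bP$. Then $\gamma_n^{-1}\bP'\gamma_n$ contains $\bH_n$, and
\[
\norm{v_{\bP'}\gamma_ng_n}=\norm{v_{\bP'}\gamma_nh_n'g_n}=\norm{v_{\bP'}p_na_n}\to0.
\]
This is a contradiction. \qed

\begin{rmk}\label{rmkCompact}
Suppose that the $\bH_n$ have semisimple Levi subgroups, or that they are conjugate in $G$ to one group without non-trivial $\R$-characters. We assume nothing about their complexity. The groups $C_n$ are then compact and fall into finitely many $\GL_N(\R)$-conjugacy classes. So along a subsequence $\mu_{H_n}g_n=\int_C\mu_{H_n^+}\rho_n(c)g_n\,dc$. The Haar measure of $C$ is the image under $\exp$ of an absolutely continuous measure. Theorem \ref{thmAnalytic}, applied to \eqref{eqFamily} with $h_n=1$ and $T_n$ large, shows that every limit lives on one stratum and has the form \eqref{eqLimit}.
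\end{rmk}

\section{Non-homogeneous limits}\label{secCounter}

We prove Theorem \ref{thmCounter}. In $\SL_2(\R)$ put
\[
u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]

\subsection{Circles high in a cusp}
By Godement's criterion and the Jacobson--Morozov theorem, there is a $\Q$-morphism $j:\SL_2\to\bG$ with finite kernel. Let $\bP$ be the proper $\Q$-parabolic subgroup whose Lie algebra is the sum of the non-negative weight spaces of $j(a(y))$. Then $j(u(s))=\exp(sX)\in U_P$.

By \cite{Mos}, some Cartan involution of $G$ is compatible with the standard one of $\SL_2(\R)$. Its fixed group is $pKp^{-1}$ for some $p\in P$. Thus $p^{-1}j(\SO_2(\R))p\subset K$, and $p^{-1}j(a(y))p$ lies in $A_P$ and tends to $\infty$ with $y$.

For a small $r>0$ put
\[
\bH_n=j\bigl(a(n^2)\SO_2a(n^2)^{-1}\bigr),\qquad g_n=j(a(n^2+r))\,p.
\]
The orbit $H_ng_n$ consists of points $j(u(s)a(y)k')p$ with $k'\in\SO_2(\R)$. Here $s+iy$ runs over the hyperbolic circle with centre $in^2$ through $i(n^2+r)$. In terms of a uniformly distributed angle $\vartheta$,
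\[
s+iy=in^2+re^{i\vartheta}+O(n^{-2}).
\]
By \eqref{eqBS}, the limit in $\Gamma_P\bs e(\bP)/K$ is the distribution of $\exp(r\cos\vartheta\,X)y_0$, where $y_0=\tau_P(p)K$. It is the image of an arcsine law.

The group $\Gamma_P$ acts properly on $e(\bP)/K$, and $U_P$ acts freely. Consider the preimage of the support in $e(\bP)/K$. For small $r$, its component through $y_0$ is the union of the arcs $\exp([-r,r]\Ad(\gamma)X)y_0$, with $\gamma$ in the finite stabilizer of $y_0$. This is a finite tree, and the other components are its translates.

If the limit were the image of some $\mu_Fy$, the connected orbit $FyK/K$ would lie in one of these trees and map onto the support. It would therefore contain a leaf. An immersed connected manifold without boundary that lies in a tree and contains a leaf is a point. But the support is infinite. This proves (1).

\subsection{Closed geodesics}
The pairs $(w\infty,w^{-1}\infty)$, for $w\in\SL_2(\Z)$ not fixing $\infty$, are dense in $(\R/\Z)^2$. Indeed, they include $([0;b_1,\dots,b_k],-[0;b_k,\dots,b_1])$ for all odd $k$. The set of limits is closed, so it suffices to treat
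\[
\nu=\frac1{2m}\sum_{j=1}^m\bigl(\delta_{w_j\infty}+\delta_{w_j^{-1}\infty}\bigr),
\]
where the $w_j\infty$ are finite and distinct modulo $1$.

Put $\gamma_n=u(n)w_1\cdots u(n)w_m$. Then $|\operatorname{tr}\gamma_n|\asymp n^m$, so $\gamma_n$ has translation length $2m\log n+O(1)$. Let $\bH_n$ be its centralizer. This is a periodic torus in which $\Gamma\cap H_n$ is Zariski dense. Choose $g_n$ so that $\mu_{H_n}g_n$ projects to normalized length on the closed geodesic of $\gamma_n$.

Consider the cyclic conjugate of $\gamma_n$ beginning with $u(n)w_j$. Its attracting fixed point is $n+w_j\infty+o(1)$ and its repelling fixed point is $w_{j-1}^{-1}\infty+o(1)$, with indices modulo $m$. The parts of these $m$ oriented axes above height $2$ are pairwise inequivalent under $\Gamma$, and each has length $2\log n+O(1)$. Together they make up all of the closed geodesic except for a bounded length.

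Each of these axes has an arc length parametrization
\[
x(t)=x_0+\frac{\ell}{1+e^{-2t}},\qquad y(t)=\frac{\ell}{2\cosh t},\qquad\ell=n+O(1).
\]
Write $t=\vartheta\log n$ with $|\vartheta|<1$. Then $y(t)\to\infty$. If $|\vartheta|>1/2$, then $x(t)$ is within $o(1)$ of one of the two endpoints. If $|\vartheta|<1/2$, then $x'(t)\to\infty$ and $|x''|\leq2x'$, so $x(t)$ equidistributes modulo $1$. Half of the mass therefore converges to $\nu$ and the other half to $\Leb$. This proves (2). \qed

\end{document}
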